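\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newcommand{\mR}{\mathbb R}
\newcommand{\mRp}{\mathbb R_{\geq 0}}

\begin{document}
\begin{frontmatter}

\title{An exact hierarchy of LMI conditions for exponential stability of linear systems with time-varying delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For linear systems with a constant delay, some hierarchies of linear matrix inequalities (LMIs) are known to detect every exponentially stable system. For time-varying delays, the available LMI criteria are only sufficient. In this paper, we construct a hierarchy that is necessary and sufficient, for any number of delays and any interval bounds on their values and rates. It also recovers the optimal decay rate. It uses polynomial functionals of finitely many Legendre moments, whose derivative may contain a small positive term in the state history. We further show that Lyapunov-Krasovskii functionals of bounded degree are conservative, however small the positive bound on the delay rate. Explicit limits are given for quadratic functionals. In particular, they cannot establish the $3/2$ theorem of Myshkis.
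\end{abstract}

\end{frontmatter}

\section{Introduction}

Lyapunov-Krasovskii functionals (LKFs) are the main tool for turning the stability analysis of a linear time-delay system into linear matrix inequalities (LMIs) \cite{Fri}. When the delay is constant, this approach loses nothing. Every exponentially stable system admits a quadratic LKF \cite{Kha}, and Bajodek, Seuret and Gouaisbaut \cite{BSG} proved that such a system satisfies the Bessel-Legendre LMIs of \cite{SG15} at some finite order.

In many applications the delay varies with time, and only bounds on its value and possibly on its rate are known. Many LMI criteria address this situation, based for instance on sums of squares \cite{PPN}, reciprocal convexity \cite{PKJ} or Bessel-Legendre inequalities \cite{SG18}: see the survey \cite{ZHSGH}. These criteria rely on quadratic LKFs and are sufficient only. Converse theorems are available \cite{HMS}, but their functionals have no finite parametrization. Exact conditions are known for special classes, such as scalar equations \cite{ILT}, and in discrete time the problem reduces to a finite-dimensional switched system \cite{HDI}. To our knowledge, two questions have remained open in continuous time. Does refining the quadratic criteria eventually remove their conservatism? If not, is there any exact hierarchy of LMIs?

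In this paper, we answer the first question in the negative and the second in the affirmative. The positive answer rests on an idea of Chaillet, Karafyllis, Pepe and Wang \cite{CKPW}: a functional that dominates only the current value of the solution still guarantees exponential stability if its derivative contains a positive history term, provided that this term stays below an explicit threshold. In \cite{CKPW}, this term accounts for modeling errors. Here it absorbs the errors made when the state history is replaced by finitely many moments. The resulting LMIs are feasible for every decay rate below the optimal one.

The negative answer is obtained by testing functionals on sinusoidal histories. For a standard benchmark with no bound on the delay rate, stability holds for delays up to $3.24$, whereas we show that no quadratic LKF exists from $2.66$ on. We also show that no fixed degree suffices, even for slowly varying delays and delay-dependent functionals.

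Several ingredients come from finite-dimensional switched systems. Sums of even powers of linear forms were used as Lyapunov functions in \cite{MP}, and combined with Euler steps in \cite{BM}. That high powers yield exact semidefinite tests was shown in \cite{BN,PJ,AP}. The insufficiency of quadratic functions, and of any fixed degree, is shown in \cite{DM,MBC}. These results do not apply directly here, since the state space is infinite-dimensional, the generators are unbounded, and the switching is rate-constrained.

\vspace{3mm}
\noindent\textbf{Notation.} $|\cdot|$ is the Euclidean norm or the induced matrix norm. Given $\Delta>0$, $\mathcal X^n$ is the space of continuous maps $[-\Delta,0]\to\mR^n$ with the supremum norm $\|\cdot\|$. Its subspaces of Lipschitz maps and of polynomial maps of degree at most $N$ are $\mathcal W^n$ and $\mathcal P_N$. We write $x_t(\theta):=x(t+\theta)$. Integrals without bounds are over $[-\Delta,0]$, $\|\cdot\|_2$ is the $L^2$ norm, and $\|\phi\|_H^2:=|\phi(0)|^2+\|\dot\phi\|_2^2$. A \emph{form} is a homogeneous polynomial.

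\section{Context}

\subsection{Exponential stability under time-varying delays}

We consider the system
\begin{align}\label{sys}
\dot x(t)=f(\tau(t),x_t),\qquad f(\tau,\phi):=A\phi(0)+\sum_{k=1}^qB_k\phi(-\tau_k),
\end{align}
with $A,B_k\in\mR^{n\times n}$, and we let $L:=|A|+\sum_k|B_k|$. The delays are constrained by two boxes $I=\prod_kI_k$ and $J=\prod_kJ_k$. Here $I_k=[\underline\tau_k,\overline\tau_k]\subset[0,\Delta]$ has positive length, and $J_k$ is a closed, possibly unbounded, interval containing $0$. The set $\mathcal T$ of admissible delays consists of all measurable $\tau:\mRp\to I$ such that
\begin{align*}
\frac{\tau(t)-\tau(s)}{t-s}\in J,\quad\forall t>s\geq0.
\end{align*}
This covers delays with two-sided rate bounds, with a one-sided bound, and with no rate bound ($J_k=\mR$).

\begin{definition}[GES]
The system \eqref{sys} is \emph{globally exponentially stable (GES)} with rate $\eta>0$ and overshoot $\kappa\geq1$ if $|x(t)|\leq\kappa\|x_0\|e^{-\eta t}$ for all $t\geq 0$, all $x_0\in\mathcal X^n$ and all $\tau\in\mathcal T$.
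\end{definition}

Under GES, the fundamental matrix satisfies $|X(t,s)|\leq\kappa e^{-\eta(t-s)}$. Indeed, $\mathcal T$ is shift-invariant, and $X(\cdot,s)v$ is the limit of solutions issued at time $s$ from continuous histories of norm $|v|$ that converge point-wise to $v\mathbf 1_{\{0\}}$. By variation of constants \cite[Chapter 6]{HV}, the solutions of $\dot x=f(\tau,x_t)+u$ then satisfy
\begin{align}\label{voc}
|x(t)|\leq\kappa\|x_0\|e^{-\eta t}+\kappa\int_0^te^{-\eta(t-s)}|u(s)|\,ds.
\end{align}
Our results therefore also characterize exponential input-to-state stability with linear gain.

\subsection{Polynomial functionals}

We impose as little as possible on an LKF, so that the non-existence results below apply widely.

\begin{definition}[LKF of degree $2d$]\label{def-LKF}
Let $d\geq1$. A functional $V:I\times\mathcal W^n\to\mRp$, independent of those $\tau_k$ for which $J_k=\mR$, is an \emph{LKF of degree $2d$} for \eqref{sys} if:
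\begin{itemize}
\item[$i)$] for each $\tau\in I$, the restriction of $V(\tau,\cdot)$ to any finite-dimensional subspace is a form of degree $2d$;
\item[$ii)$] $V(\tau(t),x_t)<V(\tau(0),x_0)$ for all $t>0$, all Lipschitz $\tau\in\mathcal T$ and all $x_0\in\mathcal W^n$ with $x_0(0)\neq0$.
\end{itemize}
\end{definition}

The case $d=1$ includes augmented functionals, multiple integrals of $\phi$ and $\dot\phi$, delay partitioning and delay-dependent kernels.

\subsection{Dissipation up to a history term}

For time-invariant systems, \cite[Theorem 2]{CKPW} derives GES from the inequalities $\underline a|\phi(0)|^\rho\leq V\leq\overline a\|\phi\|^\rho$ and $\dot V\leq-aV+c\|\phi\|^\rho$ whenever $c<\underline aae^{-a\Delta}$. We need the following variant, which applies to individual trajectories and keeps track of the rate.

\begin{lemma}[Tolerable history term]\label{lem-max}
Let $x:[-\Delta,+\infty)\to\mR^n$ be continuous and $V:[t_0,+\infty)\to\mRp$ be locally absolutely continuous, with $t_0\geq 0$. Let $\underline a,\rho>0$, $\alpha,c\geq0$, $a>\rho\alpha$ and $T\in[0,t_0+\Delta]$. Assume that $\underline a|x|^\rho\leq V$ on $[t_0,+\infty)$, and that
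\begin{align*}
\dot V(t)\leq-aV(t)+c\max_{[t-T,t]}|x|^\rho\ \ a.e.,\qquad ce^{\rho\alpha T}\leq\tfrac12\underline a(a-\rho\alpha).
\end{align*}
Then $M(t):=\max_{s\in[-\Delta,t]}e^{\alpha s}|x(s)|$ satisfies
\begin{align*}
M(t)^\rho\leq\max\left\{M(t_0)^\rho\,,\,2e^{\rho\alpha t_0}V(t_0)/\underline a\right\},\quad\forall t\geq t_0.
\end{align*}
\end{lemma}

The proof, given in Section \ref{pf-max}, uses an exponentially weighted running maximum, as in \cite{KJ,CKPW}. It is close in spirit to Halanay's inequality \cite{Hal}.

\section{Exact conditions for GES}

\subsection{An exact hierarchy}\label{sec-hier}

In this subsection we take $\Delta=1$, which amounts to rescaling time and leaves $J$ unchanged. Let $P_0,P_1,\dots$ be the orthonormal Legendre polynomials on $[-1,0]$. Given $N\geq1$, our functionals depend on the history only through
\begin{align*}
\zeta(\phi):=\Big(\phi(0),\int P_0\phi,\dots,\int P_{N-1}\phi\Big).
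\end{align*}
To express the derivative of $\zeta$, we use the finite-dimensional variable $w=(\hat\phi,r_1,\dots,r_q)\in\mathcal P_{N+1}\times(\mR^n)^q$, with the Euclidean norm $|w|^2:=\|\hat\phi\|_H^2+\frac1q\sum_k|r_k|^2$. We let
\begin{align*}
F(\tau)w:=\Big(f(\tau,\hat\phi)+\frac1{\sqrt N}\sum_kB_kr_k\,,\int P_0\dot{\hat\phi},\dots,\int P_{N-1}\dot{\hat\phi}\Big),
\end{align*}
which is linear in $w$ and polynomial in $\tau$. The following version of the Bessel-Legendre inequality is proved in Section \ref{pf-BL}.

\begin{lemma}[Finite-dimensional representation]\label{lem-BL}
For each $\phi\in\mathcal W^n$ and each $\tau\in I$, there exists $w=(\hat\phi,r)$ such that $|w|\leq\|\phi\|_H$, $\zeta(\hat\phi)=\zeta(\phi)$ and
$F(\tau)w=\big(f(\tau,\phi),\int P_0\dot\phi,\dots,\int P_{N-1}\dot\phi\big)$.
\end{lemma}

Let $K_k\in\{\{0\},\mR_{\leq0},\mRp,\mR\}$ be the recession cone of $J_k$, and $K:=\prod_kK_k$. Let $\mathcal E$ be the set of signed coordinate unit vectors that lie in $K$. Let $\mathcal M$ be the finite set of vectors $\mu$ such that each $\mu_k$ is either $0$ or a finite endpoint of $J_k$. Then $\mathcal E$ generates $K$, and $J=\mathrm{conv}\,\mathcal M+K$.

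Given $d\geq1$, let $\Sigma$ be the cone of sums of squares of forms of degree $d$ in $w$. Given $R\geq1$, let $\Sigma_R$ be the set of finite sums of terms
\begin{align*}
s(w)\prod_{k=1}^q(\tau_k-\underline\tau_k)^{j_k}(\overline\tau_k-\tau_k)^{R-j_k},\qquad s\in\Sigma,\quad0\leq j_k\leq R.
\end{align*}
Its elements are non-negative for $\tau\in I$, and $\Sigma\subset\Sigma_R\subset\Sigma_{R+1}$.

\begin{definition}[The test $\mathcal L_\alpha(N,d,R)$]
Given $\alpha>0$, let
\begin{align}\label{ac}
a:=2d\alpha+1,\qquad c:=\tfrac12\left(n(1+L^2)e^{4\alpha}\right)^{-d}.
\end{align}
We say that $\mathcal L_\alpha(N,d,R)$ is \emph{feasible} if there is a polynomial $p(\tau,\zeta)$, homogeneous of degree $2d$ in $\zeta$ and of degree at most $R$ in each $\tau_k$, such that
\begin{subequations}\label{LMI}
\begin{align}
p-\textstyle\sum_{j=1}^n\hat\phi_j(0)^{2d}&\in\Sigma_R,\label{La}\\
c|w|^{2d}-ap-\mathcal D_\mu p&\in\Sigma_R,\quad\forall\mu\in\mathcal M,\label{Lb}\\
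-\partial_\tau p\,\nu&\in\Sigma_R,\quad\forall\nu\in\mathcal E,\label{Lc}
\end{align}
\end{subequations}
where $\zeta=\zeta(\hat\phi)$ and $\mathcal D_\mu p:=\partial_\zeta p\,F(\tau)w+\partial_\tau p\,\mu$.
\end{definition}

A form belongs to $\Sigma$ if and only if it has a positive semidefinite Gram matrix, and the left-hand sides of \eqref{LMI} are affine in $p$. The test is therefore a finite system of LMIs. Its sufficiency is proved in Section \ref{pf-suff}.

\begin{theorem}[Sufficiency]\label{th-suff}
If $\mathcal L_\alpha(N,d,R)$ is feasible, then \eqref{sys} is GES with rate $\alpha$.
\end{theorem}

The functional $p(\tau,\zeta(\phi))$ vanishes on a subspace of finite codimension, and it need not decrease along solutions. The term $c|w|^{2d}$ compensates for the information lost in $\zeta$. Since $c^{1/(2d)}$ stays away from zero as $d$ grows, we can first fix the accuracy of the finite-dimensional approximation and then raise the degree freely. This leads to our main result, proved in Section \ref{pf-nec}.

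\begin{theorem}[Necessity]\label{th-nec}
Assume that \eqref{sys} is GES with rate $\eta$ and overshoot $\kappa$. Then there exists $\bar C>0$, depending only on $n,q,L,J,\kappa$ and $\eta$, with the following property. If $\alpha\in(0,\eta)$,
\begin{align*}
N\geq\bar C(\eta-\alpha)^{-15}\quad\textrm{and}\quad d\geq\bar C(\eta-\alpha)^{-27},
\end{align*}
then $\mathcal L_\alpha(N,d,R)$ is feasible for all sufficiently large $R$.
\end{theorem}

Combining the two theorems gives the announced characterization.

\begin{corollary}[LMI characterization of GES]\label{cor-exact}
The system \eqref{sys} is GES if and only if $\mathcal L_\alpha(N,d,R)$ is feasible for some $\alpha>0$ and some $N,d,R$. In that case, the supremum of such $\alpha$ equals the supremum of the rates with which \eqref{sys} is GES.
\end{corollary}

\begin{remark}[Size of the test]
The exponents in Theorem \ref{th-nec} have not been optimized, and we give no estimate of $R$. At these orders the LMIs are far too large for computation. Moreover, $\bar C$ depends on $\kappa$ and $\eta$, so infeasibility at a given order does not prove instability.
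\end{remark}

The history term can be removed by adding integral terms. This yields a polynomial converse theorem in the classical format, proved in Section \ref{pf-cor}.

\begin{corollary}[Polynomial converse theorem]\label{cor-LKF}
If \eqref{sys} is GES, then for some $N$ and $d$ it admits an LKF of degree $2d$ of the form
\begin{align*}
V(\tau,\phi)=p(\tau,\zeta(\phi))+\int(1+\theta)\left(c_1|\phi(\theta)|^{2d}+c_2|\dot\phi(\theta)|^{2d}\right)d\theta,
\end{align*}
where $p$ is a polynomial and $c_1,c_2>0$.
\end{corollary}

\subsection{Obstructions at bounded degree}

We now return to an arbitrary $\Delta>0$ and show that the degree has to grow. The first result, proved in Section \ref{pf-quad}, is a frequency-domain obstruction for
\begin{align}\label{scal}
\dot x(t)=-a_0x(t)-a_1x(t-\tau(t)),\qquad x(t)\in\mR,\quad I=[0,\Delta],\quad J=\mR.
\end{align}

\begin{theorem}[Obstruction to quadratic LKFs]\label{th-quad}
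Let $H(\omega,\tau):=\mathrm i\omega+a_0+a_1e^{-\mathrm i\omega\tau}$. Assume that there exist $\omega>0$ and $\tau',\tau''\in[0,\Delta]$ such that
\begin{align}\label{obtuse}
\mathrm{Re}\left(H(\omega,\tau')\overline{H(\omega,\tau'')}\right)<0.
\end{align}
Then \eqref{scal} admits no LKF of degree $2$.
\end{theorem}

The second result, proved in Section \ref{pf-deg}, shows that neither a higher fixed degree nor a small rate bound restores exactness. It concerns the planar system
\begin{align}\label{planar}
\dot x(t)=\Omega x(t)-\beta\Delta x(t)+S\big(x(t-\tau(t))-x(t)\big),\qquad I=[0,\Delta],
\end{align}
where $\Omega:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $S:=\left(\begin{smallmatrix}0&-1\\-1&0\end{smallmatrix}\right)$.

\begin{theorem}[No fixed degree is enough]\label{th-deg}
Given $d\geq1$ and $\bar\mu>0$, let $Q:=4d+2$ and pick $\beta$ with
\begin{align}\label{beta}
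\frac1\pi<\beta<\frac1{Q\sin(\pi/Q)}.
\end{align}
Then, for all sufficiently small $\Delta>0$, the system \eqref{planar} is GES for $J=\mR$, but it admits no LKF of degree at most $2d$, even for $J=[-\bar\mu,\bar\mu]$.
\end{theorem}

\section{Examples}

The next three examples measure the gap left by quadratic LKFs when $I=[0,\Delta]$ and $J=\mR$. In each of them, Corollary \ref{cor-exact} shows that our hierarchy covers the whole stability range.

We use known sharp conditions under which all solutions of \eqref{scal} tend to zero. This is so if $a_0=0$ and $0<a_1\Delta<3/2$ (Myshkis, see \cite[p.~164]{HV}), and also if $a_1>a_0>0$ and
\begin{align}\label{ILT}
\frac{a_0}{a_1}e^{-a_0\Delta}>\ln\frac{a_1^2+a_0a_1}{a_0^2+a_1^2},
\end{align}
see \cite[Theorem 2.9]{ILT} and \cite{LTT}. This convergence implies GES. Indeed, the solutions of \eqref{scal} are those of the convex-valued inclusion $\dot x(t)\in-a_0x(t)-a_1x([t-\Delta,t])$. By compactness, each of them then halves its history norm within a uniform time.

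\begin{example}[The $3/2$ theorem]
The equation $\dot x(t)=-x(t-\tau(t))$ is GES for $\Delta<3/2$. For $\omega=1.25$, $\tau'=0.75$ and $\tau''=1.43$, the left-hand side of \eqref{obtuse} is
\begin{align*}
\cos\omega\tau'\cos\omega\tau''+(\omega-\sin\omega\tau')(\omega-\sin\omega\tau'')<-0.127+0.122<0.
\end{align*}
Hence no quadratic LKF exists for $\Delta\geq1.43$.
\end{example}

\begin{example}[A standard benchmark]
LMI criteria are commonly compared on
\begin{align*}
\dot x(t)=\begin{pmatrix}-2&0\\0&-0.9\end{pmatrix}x(t)+\begin{pmatrix}-1&0\\-1&-1\end{pmatrix}x(t-\tau(t)).
\end{align*}
The first component is GES for every $\Delta$ by Halanay's inequality. The second obeys \eqref{scal} with $a_0=0.9$ and $a_1=1$, forced by the first. By \eqref{ILT} and \eqref{voc}, the system is GES for $\Delta\leq3.24$.

A quadratic LKF would restrict to one for this scalar equation on the invariant subspace $\phi_1=0$. For $\omega=1.05$, $\tau'=1.45$ and $\tau''=2.66$, the left-hand side of \eqref{obtuse} is
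\begin{align*}
(0.9+\cos\omega\tau')(0.9+\cos\omega\tau'')+(\omega-\sin\omega\tau')(\omega-\sin\omega\tau''),
\end{align*}
which is less than $-0.0377+0.0363<0$. Hence no quadratic LKF exists for $\Delta\geq2.66$.
\end{example}

\begin{example}[An infinite gap]
For $a_0=1$ and $a_1=0.9$, Halanay's inequality shows that \eqref{scal} is GES for every $\Delta$. For $\omega=0.7$, $\tau'=2.5$ and $\tau''=4.3$, the left-hand side of \eqref{obtuse} is less than $-0.017$. Hence no quadratic LKF exists for $\Delta\geq4.3$, although the delay margin is infinite.
\end{example}

\section{Proofs}

\subsection{Proof of Lemma \ref{lem-max}}\label{pf-max}

Let $U(t):=e^{\rho\alpha t}V(t)$. Since $\max_{[t-T,t]}|x|\leq e^{-\alpha(t-T)}M(t)$, the assumptions give
\begin{align*}
\dot U\leq-(a-\rho\alpha)\left(U-\tfrac12\underline aM^\rho\right)\quad a.e.
\end{align*}
As $M$ is non-decreasing, $U(s)\leq U(t_0)+\frac12\underline aM(t)^\rho$ for all $s\in[t_0,t]$. If $M(t)>M(t_0)$, the maximum defining $M(t)$ is attained at some $s\in(t_0,t]$. Then $\underline aM(t)^\rho\leq U(s)$, and so $\underline aM(t)^\rho\leq2U(t_0)$.

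\subsection{Proof of Lemma \ref{lem-BL}}\label{pf-BL}

With $\varpi(\theta):=-\theta(1+\theta)\leq1/4$, Legendre's equation reads $-(\varpi P_j')'=j(j+1)P_j$. Bessel's inequality for the weight $\varpi$ then gives $\sum_jj(j+1)|\int P_j\psi|^2\leq\int\varpi|\dot\psi|^2$ for all $\psi\in\mathcal W^n$. Consequently,
\begin{align}\label{jackson}
\mathrm{dist}_{L^2}(\psi,\mathcal P_{N-1})\leq\frac{\|\dot\psi\|_2}{2N}.
\end{align}
Let $\hat\phi\in\mathcal P_{N+1}$ satisfy $\hat\phi(0)=\phi(0)$ and have as its derivative the $L^2$ projection of $\dot\phi$ onto $\mathcal P_N$. The derivative of $\psi:=\phi-\hat\phi$ is orthogonal to $\mathcal P_N$. Hence $\psi(-1)=\psi(0)=0$ and, integrating by parts, $\psi$ is orthogonal to $\mathcal P_{N-1}$. Thus $\zeta(\hat\phi)=\zeta(\phi)$, and \eqref{jackson} yields
\begin{align*}
\|\psi\|^2\leq2\|\psi\|_2\|\dot\psi\|_2\leq\|\dot\psi\|_2^2/N.
\end{align*}
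With $r_k:=\sqrt N\psi(-\tau_k)$, the vector $F(\tau)w$ has the required value, and $|w|^2\leq\|\hat\phi\|_H^2+\|\dot\psi\|_2^2=\|\phi\|_H^2$.

\subsection{Proof of Theorem \ref{th-suff}}\label{pf-suff}

Assume first that $\tau\in\mathcal T$ is Lipschitz, so that $\dot\tau\in\mathrm{conv}\,\mathcal M+K$ almost everywhere. For $t\geq1$ we have $x_t\in\mathcal W^n$, and $V(t):=p(\tau(t),\zeta(x_t))$ is locally Lipschitz. Lemma \ref{lem-BL} provides $w$ with $\frac d{dt}\zeta(x_t)=F(\tau(t))w$ and $|w|\leq\|x_t\|_H$. It follows from \eqref{LMI} that
\begin{align}\label{diss}
V\geq n^{-d}|x(t)|^{2d},\qquad\dot V\leq-aV+c\|x_t\|_H^{2d}\quad a.e.
\end{align}
The growth bound $|f(\tau,\phi)|\leq L\|\phi\|$ gives $\|x_t\|_H^2\leq(1+L^2)\max_{[t-2,t]}|x|^2$. By \eqref{ac}, Lemma \ref{lem-max} applies with $\rho=2d$, $t_0=1$, $T=2$ and $\underline a=n^{-d}$. Since $|x|\leq e^L\|x_0\|$ on $[-1,1]$ and $p$ is homogeneous, we obtain $|x(t)|\leq\kappa\|x_0\|e^{-\alpha t}$ with $\kappa$ independent of $\tau$ and $x_0$.

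For any $\tau\in\mathcal T$, the averages $\tau^i(t):=i\int_t^{t+1/i}\tau(s)ds$ are Lipschitz, belong to $\mathcal T$, and converge to $\tau$ almost everywhere. The corresponding solutions converge by dominated convergence and Gronwall's inequality. The same estimate therefore holds for $\tau$.

\subsection{Proof of Theorem \ref{th-nec}}\label{pf-nec}

We build a finite family of linear functionals that is almost contracted by an Euler step, and then sum their $2d$-th powers. We prove feasibility with $c$ replaced by $c_0^d/2$, for any given $c_0>0$. Since $|w|^{2d}\in\Sigma$, the theorem follows by taking $c_0=(n(1+L^2)e^{4\eta})^{-1}$. Let
\begin{align*}
\lambda:=\eta-\alpha,\qquad\gamma:=\alpha+\lambda/2,\qquad\varepsilon:=\varepsilon_0\lambda,\qquad\delta:=\varepsilon^{10}.
\end{align*}
The number $\varepsilon_0>0$ will be chosen small in terms of $n,q,L,J,\kappa,\eta$ and $c_0$. In particular, we require $\varepsilon\leq1/2$ and $\lambda\delta\leq1$. The letter $C$ denotes constants that depend only on $n,q,L,J,\kappa$ and $\eta$, and not on $\varepsilon_0$. We write $\|\cdot\|_*$ for the norm dual to $\|\cdot\|_H$ on $\mathcal W^n$, and we repeatedly use
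\begin{align}\label{holder}
\|\phi\|\leq\sqrt2\|\phi\|_H,\qquad|\phi(\theta)-\phi(\theta')|\leq|\theta-\theta'|^{1/2}\|\phi\|_H.
\end{align}

\noindent\emph{Step 1: smoothing the delays.} Fix a smooth probability density $\Gamma$ on $\mR$ supported in $[-1,0]$. For $s\in[0,1]$, let $\Gamma_s(\theta):=\varepsilon^{-2}\Gamma\big(\varepsilon^{-2}(\theta+(1-\varepsilon^2)s)\big)$. This density is supported in a subinterval of $[-1,0]$ that has length $\varepsilon^2$ and contains $-s$. For $\tau\in\mathcal T$, consider
\begin{align}\label{smooth}
\dot y(t)=\tilde f(\tau(t),y_t),\qquad\tilde f(\tau,\phi):=A\phi(0)+\sum_kB_k\int\Gamma_{\tau_k}\phi.
\end{align}
Since $|\tilde f(\tau,\phi)|\leq L\|\phi\|$, the signal $u(t):=\tilde f(\tau(t),y_t)-f(\tau(t),y_t)$ satisfies $|u(t)|\leq L^2\varepsilon^2\max_{[t-2,t]}|y|$ for $t\geq1$. By \eqref{voc},
\begin{align*}
|y(t)|\leq V(t):=\kappa\|y_1\|e^{-\eta(t-1)}+\kappa\int_1^te^{-\eta(t-s)}|u(s)|ds,\quad\forall t\geq1,
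\end{align*}
and $\dot V\leq-\eta V+\kappa L^2\varepsilon^2\max_{[t-2,t]}|y|$. For small $\varepsilon_0$ we have $\kappa L^2\varepsilon^2e^{2\gamma}\leq\lambda/4=(\eta-\gamma)/2$. Lemma \ref{lem-max}, applied with $\rho=1$ and the rate $\gamma$, gives $|y(t)|\leq C\|y_0\|e^{-\gamma t}$. As for \eqref{sys}, the fundamental matrix of \eqref{smooth} then satisfies $|Y(t,s)|\leq Ce^{-\gamma(t-s)}$.

\vspace{2mm}
\noindent\emph{Step 2: a family of linear functionals.} Let $\mathcal G$ be the set of pairs $g=(\sigma,\ell)$ of the form
\begin{align*}
\sigma=\hat\tau(0),\qquad\ell(\phi)=e^{\gamma t}v^\top y(t),
\end{align*}
where $\hat\tau\in\mathcal T$, $t\geq0$, $|v|\leq1$, and $y$ solves \eqref{smooth} with delay $\hat\tau$ and $y_0=\phi$. By variation of constants,
\begin{align*}
y(t)=Y(t,0)\phi(0)+\sum_k\int_0^{\min\{t,1\}}Y(t,s)B_k\int\Gamma_{\hat\tau_k(s)}(\theta-s)\phi(\theta)\,d\theta\,ds.
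\end{align*}
Hence $\ell(\phi)=\ell_0^\top\phi(0)+\int\psi^\top\phi$, where $\psi$ is smooth and
\begin{align}\label{bounds}
\|\ell\|_*+|\ell_0|\leq C,\qquad\|\psi\|\leq C\varepsilon^{-2},\qquad\|\dot\psi\|\leq C\varepsilon^{-4}.
\end{align}
Fix a smooth non-increasing $\chi_0:\mRp\to[0,1]$, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,+\infty)$. For $\xi\in\mR^q$, let
\begin{align*}
\chi(\xi):=\prod_k\chi_0\left(\varepsilon^{-2}\mathrm{dist}(\xi_k,K_k)\right).
\end{align*}
This function is smooth, with first and second derivatives bounded by $C\varepsilon^{-2}$ and $C\varepsilon^{-4}$. Since $K+\nu\subset K$ for $\nu\in K$,
\begin{align}\label{mono}
\chi(\xi-\nu)\leq\chi(\xi),\quad\forall\nu\in K.
\end{align}
From now on, $\tau$ denotes a point of $I$. For any pair $g=(\sigma,\ell)$ with $\ell$ given by some $(\ell_0,\psi)$, and any $\mu\in\mathcal M$, define
\begin{gather*}
g_\tau:=\chi(\sigma-\tau)\ell,\qquad\dot\ell_\tau(\phi):=\ell_0^\top f(\tau,\phi)+\int\psi^\top\dot\phi,\\
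\dot g_{\tau,\mu}:=\chi(\sigma-\tau)\dot\ell_\tau-\big(\nabla\chi(\sigma-\tau)\mu\big)\ell.
\end{gather*}

\noindent\emph{Step 3: one Euler step.} We claim that, for all $g\in\mathcal G$, $\tau\in I$ and $\mu\in\mathcal M$, there exist $g^+\in\mathcal G$ and $b\in[0,e^{-\lambda\delta/2}]$ such that
\begin{align}\label{euler}
\left\|g_\tau+\delta(\dot g_{\tau,\mu}+\alpha g_\tau)-b\,g^+_\tau\right\|_*\leq C\varepsilon\delta.
\end{align}
Let $\xi:=\sigma-\tau-\delta\mu$. By \eqref{bounds}, $\|\dot\ell_\tau\|_*\leq C\varepsilon^{-2}$. Taylor's formula for $\chi$ thus gives
\begin{align}\label{taylor}
\left\|g_\tau+\delta(\dot g_{\tau,\mu}+\alpha g_\tau)-(1+\alpha\delta)\chi(\xi)(\ell+\delta\dot\ell_\tau)\right\|_*\leq C\delta^2\varepsilon^{-4}\leq C\varepsilon\delta.
\end{align}
If $\chi(\xi)=0$, then \eqref{euler} holds with $b=0$. Otherwise, the point $\nu\in K$ nearest to $\xi$ satisfies $|\xi_k-\nu_k|\leq\varepsilon^2$ for all $k$. Let $\hat\tau$ be a delay that generates $g$, let $\Pi$ be the nearest-point projection onto $I$, and set
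\begin{align*}
\tau^+(t):=\begin{cases}\Pi(\tau+\xi-\nu+t\mu),&t\in[0,\delta),\\\hat\tau(t-\delta),&t\geq\delta.\end{cases}
\end{align*}
Without $\Pi$, this signal would move with slope $\mu$ to $\sigma-\nu$, jump by $\nu\in K$, and then follow $\hat\tau$. Its difference quotients would thus lie in $J$. The projection multiplies each coordinate of a difference by a number in $[0,1]$, and $0\in J_k$. Hence $\tau^+\in\mathcal T$.

Moreover, $|\tau^+(t)-\tau|\leq C\varepsilon^2$ on $[0,\delta)$. The point $\sigma^+:=\tau^+(0)$ satisfies $|\sigma^+_k-\tau_k|\leq|\xi_k-\nu_k|=\mathrm{dist}(\xi_k,K_k)$, so that
\begin{align}\label{chi}
\chi(\sigma^+-\tau)\geq\chi(\xi)>0.
\end{align}
Let $y$ solve \eqref{smooth} with delay $\tau^+$ and $y_0=\phi$, and let $\ell^+(\phi):=e^{\gamma\delta}\ell(y_\delta)$. Then $g^+:=(\sigma^+,\ell^+)\in\mathcal G$.

Take $\phi\in\mathcal W^n$ with $\|\phi\|_H\leq1$. By \eqref{holder}, $\|y_t-\phi\|\leq C\sqrt\delta$ on $[0,\delta]$. For almost all such $t$,
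\begin{align*}
\frac d{dt}\ell(y_t)-\dot\ell_\tau(\phi)=\ell_0^\top\left(\tilde f(\tau^+(t),y_t)-f(\tau,\phi)\right)+\int\psi^\top\frac d{d\theta}(y_t-\phi).
\end{align*}
The first term is bounded by $C(\sqrt\delta+\varepsilon)$, again by \eqref{holder}. After an integration by parts, \eqref{bounds} bounds the second by $C\varepsilon^{-4}\sqrt\delta=C\varepsilon$. Integrating over $[0,\delta]$ gives
\begin{align*}
\|\ell+\delta\dot\ell_\tau-e^{-\gamma\delta}\ell^+\|_*\leq C\varepsilon\delta.
\end{align*}
Together with \eqref{taylor}, this yields \eqref{euler} with $b:=(1+\alpha\delta)e^{-\gamma\delta}\chi(\xi)/\chi(\sigma^+-\tau)$. By \eqref{chi}, $b\leq e^{-\lambda\delta/2}$.

\vspace{2mm}
\noindent\emph{Step 4: reduction to a finite family.} Let $N_0:=\lceil\varepsilon^{-15}\rceil$. By \eqref{jackson} and \eqref{bounds}, every $\psi$ arising from $\mathcal G$ lies within $C\varepsilon^{11}$ of $\mathcal P_{N_0-1}$ in $L^2$. Take an $\varepsilon^{13}$-net $\Xi$ of $I$ and an $\varepsilon^{11}$-net $Z$ of the ball of radius $C\varepsilon^{-2}$ in $\mR^n\times(\mathcal P_{N_0-1},\|\cdot\|_2)$, both of minimal size. Each $g\in\mathcal G$ is then \emph{close} to some $\tilde g\in\Xi\times Z$, in the sense that
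\begin{align*}
|\sigma-\tilde\sigma|\leq\varepsilon^{13},\qquad|\ell_0-\tilde\ell_0|+\|\psi-\tilde\psi\|_2\leq C\varepsilon^{11}.
\end{align*}
By \eqref{bounds} and the bounds on the derivatives of $\chi$, closeness implies
\begin{align}\label{close}
\|g_\tau-\tilde g_\tau\|_*\leq C\varepsilon^{11}=C\varepsilon\delta,\qquad\|\dot g_{\tau,\mu}-\dot{\tilde g}_{\tau,\mu}\|_*\leq C\varepsilon^9.
\end{align}
Keep the elements of $\Xi\times Z$ that are close to some element of $\mathcal G$. Add the pairs $(\sigma,\phi\mapsto\phi_j(0))$ for $\sigma\in\Xi$ and $j\leq n$, which belong to $\mathcal G$ (take $t=0$). Call the resulting family $g^1,\dots,g^m$. The usual volume bound on nets gives
\begin{align}\label{count}
\ln m\leq CN_0\ln(1/\varepsilon)\leq C\varepsilon^{-16}.
\end{align}
Given $g^i$, apply \eqref{euler} to an element of $\mathcal G$ close to it, and replace the resulting $g^+$ by a close member of the family. By \eqref{close}, we conclude that \eqref{euler} holds, with a larger $C$, for each $g=g^i$ and some $g^+$ in the family.

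\vspace{2mm}
\noindent\emph{Step 5: summing even powers.} Let $N\geq N_0$. Each $g^i_\tau(\phi)$ is then a linear function of $\zeta(\phi)$, and we can define
\begin{align*}
\bar p(\tau,\zeta):=\sum_{i=1}^m(g^i_\tau)^{2d}.
\end{align*}
Fix $\tau\in I$ and $\mu\in\mathcal M$, and view $g^i_\tau=g^i_\tau(\hat\phi)$ as a linear form in $w$. Then $\mathcal D_\mu\bar p=2d\sum_i(g^i_\tau)^{2d-1}z_i$, where
\begin{align*}
z_i(w):=\dot g^i_{\tau,\mu}(\hat\phi)+N^{-1/2}\chi(\sigma^i-\tau)\,(\ell_0^i)^\top\sum_kB_kr_k.
\end{align*}
The last term is bounded by $C\varepsilon|w|$. Step 4 therefore provides an index $i^+$, a number $b_i\in[0,e^{-\lambda\delta/2}]$ and a linear form $E_i$ such that
\begin{align}\label{step}
g^i_\tau+\delta(z_i+\alpha g^i_\tau)=b_ig_\tau^{i^+}+E_i,\qquad|E_i(w)|\leq C\varepsilon\delta|w|.
\end{align}
Let $\bar b:=e^{-\lambda\delta/4}$, so that $b_i\leq\bar b^2$ and $1-\bar b\geq\lambda\delta/8$. By convexity, for all real $X$ and $Y$,
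\begin{align*}
X^{2d}+2dX^{2d-1}Y&\leq(X+Y)^{2d},\\
(b_iX+Y)^{2d}&\leq\bar b^{2d}X^{2d}+(1-\bar b)^{-2d}Y^{2d}.
\end{align*}
Write $s\preceq s'$ when $s'-s\in\Sigma$. Non-negative binary forms are sums of squares, so both inequalities hold for $\preceq$ when $X$ and $Y$ are linear forms in $w$. Also $E_i^{2d}\preceq(C\varepsilon\delta|w|)^{2d}$, because the difference is the product of the non-negative quadratic form $(C\varepsilon\delta|w|)^2-E_i^2$ with a sum of squares.

Apply these three facts to \eqref{step}, use $(g^{i^+}_\tau)^{2d}\preceq\bar p$, and sum over $i$. For a constant $C_1$ of the same kind as $C$, we obtain
\begin{align*}
\bar p+\delta\left(\mathcal D_\mu\bar p+2d\alpha\bar p\right)\preceq m\bar b^{2d}\,\bar p+m(C_1\varepsilon_0)^{2d}|w|^{2d}.
\end{align*}
We now fix $\varepsilon_0$ so that, in addition, $(C_1\varepsilon_0)^2\leq c_0/4$. We then take any $d$ such that
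\begin{align}\label{dcond}
m\bar b^{2d}\leq1/2,\qquad4^d\geq4m/\delta.
\end{align}
Since $\delta\leq1/2$, $a=2d\alpha+1$ and $c=c_0^d/2$, it follows that
\begin{align}\label{slack}
\mathcal D_\mu\bar p+a\bar p\preceq\tfrac c2|w|^{2d},\quad\forall\tau\in I,\ \mu\in\mathcal M.
\end{align}
By \eqref{count}, both $N\geq N_0$ and \eqref{dcond} hold as soon as $N\geq\bar C\lambda^{-15}$ and $d\geq\bar C\lambda^{-27}$, for a suitable $\bar C$.

\vspace{2mm}
\noindent\emph{Step 6: polynomial dependence on the delays.} Let $p$ be the tensor Bernstein approximation of degree $R_0$ of the smooth map $\tau\mapsto\bar p(\tau,\cdot)$ on $I$. Its Bernstein coefficients are the values of $\bar p$ at the nodes of a uniform grid.

For each $\tau\in I$, some $\sigma\in\Xi$ satisfies $\chi(\sigma-\tau)=1$. The pairs added in Step 4 thus give $\sum_j\hat\phi_j(0)^{2d}\preceq\bar p(\tau,\cdot)$, and \eqref{La} holds for $R\geq R_0$. For $\nu\in\mathcal E$, the Bernstein coefficients of $-\partial_\tau p\,\nu$ are positive multiples of differences $\bar p(\tau,\cdot)-\bar p(\tau+s\nu,\cdot)$ with $s>0$. These lie in $\Sigma$ by \eqref{mono}, so \eqref{Lc} also holds for $R\geq R_0$.

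It remains to check \eqref{Lb}. In orthonormal coordinates, $|w|^{2d}$ has a positive definite diagonal Gram matrix, so it is an interior point of $\Sigma$. As $R_0\to+\infty$, the coefficients of $p$ converge to those of $\bar p$ in $C^1(I)$ \cite{Lor}. By \eqref{slack}, we can thus fix $R_0$ so that the left-hand side $G_\mu(\tau)$ of \eqref{Lb} satisfies $\frac c4|w|^{2d}\preceq G_\mu(\tau)$ for all $\tau\in I$ and $\mu\in\mathcal M$.

Finally, the Bernstein coefficients of degree $R$ of a fixed polynomial differ from its values at the nodes by $O(1/R)$. It suffices to check this for $s^j$ on $[0,1]$, whose coefficients are $\binom ij/\binom Rj=(i/R)^j+O(1/R)$. For large $R$, all Bernstein coefficients of $G_\mu$ therefore lie in $\Sigma$, which is \eqref{Lb}.

\subsection{Proof of Corollary \ref{cor-LKF}}\label{pf-cor}

Let $C_2:=\max\{1,3L^2,18L^4\}$ and $c_0:=1/(16nC_2)$. Section \ref{pf-nec} provides $p$ satisfying \eqref{LMI} with $c=c_0^d/2$ and $a\geq1$. If $x_0$ and $\tau\in\mathcal T$ are Lipschitz, then $p(\tau(t),\zeta(x_t))$ satisfies \eqref{diss} from $t=0$ on.

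For $\phi=x_t$, let $X:=|\phi(0)|^{2d}$, $Y:=\int|\phi|^{2d}$ and $Z:=\int|\dot\phi|^{2d}$. From $\|\phi\|^2\leq|\phi(0)|^2+2\|\phi\|_2\|\dot\phi\|_2$ we get
\begin{align*}
|\dot x(t)|^2\leq L^2|\phi(0)|^2+6L^4\|\phi\|_2^2+\tfrac16\|\dot\phi\|_2^2.
\end{align*}
By Jensen's inequality, $|\dot x(t)|^{2d}\leq C_2^d(X+Y)+Z/2$ and $\|\phi\|_H^{2d}\leq2^d(X+Z)$. Take $c_1:=n^{-d}/4$ and $c_2:=(2c_0)^d$, so that $2c_2C_2^d\leq c_1$. The functional $V$ of the statement then satisfies, almost everywhere,
\begin{align*}
\dot V\leq-4c_1X+\tfrac{c_2}2(X+Z)+c_1(X-Y)+c_2\left(C_2^d(X+Y)-\tfrac Z2\right)\leq-2c_1X.
\end{align*}
This gives Item $ii)$ of Definition \ref{def-LKF}. Item $i)$ is clear, and \eqref{Lc} makes $p$ independent of $\tau_k$ when $J_k=\mR$.

\subsection{Proof of Theorem \ref{th-quad}}\label{pf-quad}

Condition \eqref{obtuse} forces $a_1\neq0$. Let $x(t):=\cos\omega t$ and
\begin{align*}
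r(t,\tau):=\dot x(t)+a_0x(t)+a_1x(t-\tau)=\mathrm{Re}\left(e^{\mathrm i\omega t}H(\omega,\tau)\right).
\end{align*}
Writing $H'$ and $H''$ for the values of $H$ at $\tau'$ and $\tau''$, we have
\begin{align*}
2r(t,\tau')r(t,\tau'')=\mathrm{Re}\big(H'\overline{H''}\big)+\mathrm{Re}\big(e^{2\mathrm i\omega t}H'H''\big).
\end{align*}
The last term is non-positive on a closed interval of length $\pi/(2\omega)$. By \eqref{obtuse}, the product is negative on a strictly longer bounded open interval $\mathcal I$. For each $t\in\mathcal I$, the function $r(t,\cdot)$ thus has a zero strictly between $\tau'$ and $\tau''$.

This zero is simple unless $|\dot x(t)+a_0x(t)|=|a_1|$. Discard the finitely many $t\in\mathcal I$ for which this equality holds or $x(t)=0$. Near any other $t\in\mathcal I$, the implicit function theorem gives a smooth delay with values in $[0,\Delta]$ for which $x$ solves \eqref{scal}.

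Suppose that $V$ is an LKF of degree $2$, and let $v(t):=V(x_t)$. By Item $ii)$, $v(t+s)<v(t)$ for all such $t$ and all small $s>0$. By Item $i)$, $v(t)$ is a quadratic form in $(\cos\omega t,\sin\omega t)$. Hence $\dot v$ is a non-zero sinusoid of period $\pi/\omega$ that is non-positive on $\mathcal I$. This is impossible, since $\mathcal I$ is longer than half that period.

\subsection{Proof of Theorem \ref{th-deg}}\label{pf-deg}

Let $D:=-S\Omega=\mathrm{diag}(1,-1)$, $A_0:=\Omega-\beta\Delta\,\mathrm{Id}$ and $m(t):=\max_{[t-3\Delta,t]}|x|$. Below, $O(\cdot)$ refers to $\Delta\to0$. Let $t\geq2\Delta$. By \eqref{planar}, $|\dot x|=O(m(t))$ on $[t-2\Delta,t]$. Using \eqref{planar} again, $\dot x(s)=\Omega x(t)+O(\Delta m(t))$ on $[t-\Delta,t]$. Hence $x(t-\tau(t))-x(t)=-\tau(t)\Omega x(t)+O(\Delta^2m(t))$ and, uniformly over all measurable delays,
\begin{align}\label{expand}
\dot x(t)=\big(A_0+\tau(t)D\big)x(t)+O\big(\Delta^2m(t)\big).
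\end{align}

\noindent\emph{Stability.} The function $\max\{\cos2\vartheta,0\}$ has mean $1/\pi$, so $1/\pi-\max\{\cos2\vartheta,0\}$ has a periodic primitive $G$. Let $W(x):=|x|(1+\Delta G(\vartheta))$, where $\vartheta$ is the polar angle of $x$. This function is Lipschitz, and $W(x)\geq|x|/2$ for small $\Delta$. By \eqref{expand}, for almost all $t\geq2\Delta$ with $x(t)\neq0$,
\begin{align*}
\frac d{dt}W(x(t))&=\big(\Delta G'(\vartheta)-\beta\Delta+\tau(t)\cos2\vartheta\big)|x(t)|+O\big(\Delta^2m(t)\big)\\
&\leq-\Delta\left(\beta-1/\pi\right)W(x(t))+O\big(\Delta^2m(t)\big).
\end{align*}
At the zeros of $x$, the derivative vanishes whenever it exists, so the bound persists. For small $\Delta$, Lemma \ref{lem-max} applies with $\rho=1$, $t_0=2\Delta$, $T=3\Delta$ and $\alpha=\Delta(\beta-1/\pi)/2$. This proves GES for $J=\mR$.

\vspace{2mm}
\noindent\emph{Non-existence.} Let $J=[-\bar\mu,\bar\mu]$. Suppose that LKFs $V_\Delta$ of degree $2d'\leq2d$ exist along a sequence $\Delta\to0$. We may assume that $d'$ is constant. For $z\in\mR^2$, let $\phi_z(\theta):=e^{A_0\theta}z$ and $v_\Delta(z):=V_\Delta(0,\phi_z)$. This is a form of degree $2d'$, and it is positive definite by Item $ii)$.

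Scale $V_\Delta$ so that the maximum of $v_\Delta$ on the unit circle is $1$, and pass to a subsequence along which $v_\Delta\to v$. The zero delay gives $v_\Delta(e^{A_0t}z)\leq v_\Delta(z)$, hence $v(e^{\Omega t}z)\leq v(z)$ for all $t\geq0$. Thus $v$ is constant on circles, and $v(z)=|z|^{2d'}$.

Fix $T>0$. For $i=0,\dots,Q-1$, let $\vartheta_i:=\pi i/Q$ and $z_i:=(\cos\vartheta_i,\sin\vartheta_i)^\top$. Let $s_i:=1$ if $\cos2\vartheta_i>0$, and $s_i:=0$ otherwise. Let $x^i$ be the solution issued from $\phi_{z_i}$ under the admissible delay
\begin{align*}
\tau^i(t):=s_i\max\big\{0,\min\{\Delta,\bar\mu t,\bar\mu(T-\Delta-t)\}\big\}.
\end{align*}
This delay vanishes at $0$ and on $[T-\Delta,T]$. Hence $x^i_T=\phi_{x^i(T)}$, and $v_\Delta(x^i(T))\leq v_\Delta(z_i)$.

On the unit circle, $v_\Delta$ is a trigonometric polynomial in $2\vartheta$ of degree at most $d'<Q$. Its sum over the points $z_i$ is therefore unchanged by a common rotation, and
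\begin{align}\label{sum}
\sum_iv_\Delta(x^i(T))\leq\sum_iv_\Delta(z_i)=\sum_iv_\Delta(e^{\Omega T}z_i).
\end{align}
Each $x^i$ extends to negative times as a solution with zero delay, so \eqref{expand} holds on $[0,T]$. Moreover, $\tau^i=s_i\Delta$ on $[0,T]$ outside a set of measure $O(\Delta)$. By variation of constants,
\begin{align*}
x^i(T)=e^{\Omega T}(z_i+\Delta y_i)+O(\Delta^2),\qquad y_i:=\int_0^Te^{-\Omega t}(s_iD-\beta\,\mathrm{Id})e^{\Omega t}z_i\,dt.
\end{align*}
Insert this in \eqref{sum}, subtract the right-hand side, divide by $\Delta$, and let $\Delta\to0$. Since $v(z)=|z|^{2d'}$, we get
\begin{align*}
0\geq\sum_iz_i^\top y_i=\sum_i\int_0^T\big(s_i\cos2(\vartheta_i+t)-\beta\big)dt.
\end{align*}
Dividing by $T$ and letting $T\to0$ yields
\begin{align*}
\beta\geq\frac1Q\sum_{i=-d}^d\cos\frac{2\pi i}Q=\frac1{Q\sin(\pi/Q)},
\end{align*}
which contradicts \eqref{beta}.

\section{Conclusion}

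Exponential stability of linear systems with time-varying delays, and its optimal rate, are characterized by a hierarchy of LMIs. Tolerating a small history term is what allows functionals of finitely many moments to be used. In contrast with the constant-delay case, adding moments to a quadratic LKF is not enough: its degree has to grow as well.

Two questions seem worth pursuing. The first is to find the exact reach of quadratic LKFs, since Theorem \ref{th-quad} gives only an upper bound. The second is to sharpen the orders in Theorem \ref{th-nec}, and to determine how much of the gap in the above examples can be closed with degrees $4$ or $6$.

\begin{thebibliography}{99}
\bibitem{AP} A.A. Ahmadi, P.A. Parrilo, Converse results on existence of sum of squares Lyapunov functions, Proc. IEEE CDC-ECC, 2011.
\bibitem{BSG} M. Bajodek, A. Seuret, F. Gouaisbaut, On the necessity of sufficient LMI conditions for time-delay systems arising from Legendre approximation, arXiv:2207.08423.
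\bibitem{BM} F. Blanchini, S. Miani, A new class of universal Lyapunov functions for the control of uncertain linear systems, IEEE Trans. Automat. Control 44 (1999).
\bibitem{BN} V.D. Blondel, Yu. Nesterov, Computationally efficient approximations of the joint spectral radius, SIAM J. Matrix Anal. Appl. 27 (2005).
\bibitem{CKPW} A. Chaillet, I. Karafyllis, P. Pepe, Y. Wang, Growth conditions for global exponential stability and exp-ISS of time-delay systems under point-wise dissipation, arXiv preprint, May 2022.
\bibitem{DM} W.P. Dayawansa, C.F. Martin, A converse Lyapunov theorem for a class of dynamical systems which undergo switching, IEEE Trans. Automat. Control 44 (1999).
\bibitem{Fri} E. Fridman, Tutorial on Lyapunov-based methods for time-delay systems, Eur. J. Control 20 (2014).
\bibitem{HMS} I. Haidar, P. Mason, M. Sigalotti, Converse Lyapunov-Krasovskii theorems for uncertain retarded differential equations, Automatica 62 (2015).
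\bibitem{Hal} A. Halanay, Differential Equations: Stability, Oscillations, Time Lags, Academic Press, 1966.
\bibitem{HV} J.K. Hale, S.M. Verduyn Lunel, Introduction to Functional Differential Equations, Springer, 1993.
\bibitem{HDI} L. Hetel, J. Daafouz, C. Iung, Equivalence between the Lyapunov-Krasovskii functionals approach for discrete delay systems and that of the stability conditions for switched systems, Nonlinear Anal. Hybrid Syst. 2 (2008).
\bibitem{ILT} A. Ivanov, E. Liz, S. Trofimchuk, Halanay inequality, Yorke 3/2 stability criterion, and differential equations with maxima, Tohoku Math. J. 54 (2002) 277--295.
\bibitem{KJ} I. Karafyllis, Z.-P. Jiang, Necessary and sufficient Lyapunov-like conditions for robust nonlinear stabilization, ESAIM Control Optim. Calc. Var. 16 (2010).
\bibitem{Kha} V.L. Kharitonov, Time-Delay Systems: Lyapunov Functionals and Matrices, Birkh\"auser, 2013.
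\bibitem{LTT} E. Liz, V. Tkachenko, S. Trofimchuk, A global stability criterion for scalar functional differential equations, SIAM J. Math. Anal. 35 (2003).
\bibitem{Lor} G.G. Lorentz, Bernstein Polynomials, 2nd ed., Chelsea, 1986.
\bibitem{MBC} P. Mason, U. Boscain, Y. Chitour, Common polynomial Lyapunov functions for linear switched systems, SIAM J. Control Optim. 45 (2006).
\bibitem{MP} A.P. Molchanov, Ye.S. Pyatnitskiy, Criteria of asymptotic stability of differential and difference inclusions encountered in control theory, Systems Control Lett. 13 (1989).
\bibitem{PPN} A. Papachristodoulou, M.M. Peet, S.-I. Niculescu, Stability analysis of linear systems with time-varying delays: delay uncertainty and quenching, Proc. IEEE CDC, 2007.
\bibitem{PKJ} P. Park, J.W. Ko, C. Jeong, Reciprocally convex approach to stability of systems with time-varying delays, Automatica 47 (2011).
\bibitem{PJ} P.A. Parrilo, A. Jadbabaie, Approximation of the joint spectral radius using sum of squares, Linear Algebra Appl. 428 (2008).
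\bibitem{SG15} A. Seuret, F. Gouaisbaut, Hierarchy of LMI conditions for the stability analysis of time-delay systems, Systems Control Lett. 81 (2015).
\bibitem{SG18} A. Seuret, F. Gouaisbaut, Stability of linear systems with time-varying delays using Bessel-Legendre inequalities, IEEE Trans. Automat. Control 63 (2018).
\bibitem{ZHSGH} X.-M. Zhang, Q.-L. Han, A. Seuret, F. Gouaisbaut, Y. He, Overview of recent advances in stability of linear systems with time-varying delays, IET Control Theory Appl. 13 (2019).
\end{thebibliography}

\end{document}
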